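\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\RP}{{\mathbb R}P}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\LL}{{\mathcal L}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Mod $p$ homology of spaces of equivariant maps]{Mod $p$ homology of spaces of equivariant maps of spheres, and a degeneration criterion for Vassiliev's spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
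Vassiliev's mod $p$ spectral sequence for the space of sections of a sphere bundle over a manifold is shown to degenerate if and only if certain Stiefel--Whitney or Wu classes vanish (for odd $p$, under an orientability assumption). We calculate the mod $p$ Betti numbers of the spaces of even and odd maps $S^m\to S^M$, $m<M$, with one family of exceptions: even maps, $p=2$, and no power of two in the segment $[m+1,M+1]$. In these exceptional cases the general formula is false, and we find the Betti numbers up to and including the first degree in which it fails. Similar results are proved for $\Z_r$-equivariant maps of odd-dimensional spheres.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Betti numbers of spaces of equivariant maps of spheres}
Let $1\le m<M$. As in \cite{V}, we write $\EM_0=\EM_0(S^m,S^M)$ and $\EM_1=\EM_1(S^m,S^M)$ for the spaces of continuous maps $f:S^m\to S^M$ with $f(-x)=f(x)$ and $f(-x)=-f(x)$ respectively, and $\EM_i^*\subset \EM_i$ for the subspaces of pointed maps. Theorem 1 of \cite{V} gives the rational Betti numbers of these spaces. We replace $\Q$ by the field $\F=\F_p$, where $p$ is any prime.

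All homology is taken over $\F$, and $P(Y)=\sum b_j(Y)t^j$ is the Poincar\'e series of $Y$. The answers are expressed through the classical series $\omega_j^M=P(\Omega^jS^M)$, which are recalled in \S\ref{notation}. We say that $P(Y)$ {\em drops at $d$} from a series $\sum e_jt^j$ if $b_j(Y)\le e_j$ for all $j$, $b_j(Y)=e_j$ for $j<d$, and $b_d(Y)=e_d-1$.

\begin{theorem}\label{t1}
{\rm A)} For odd $p$, the Poincar\'e series of $\EM_i^*$ and $\EM_i$ are those in Table \ref{tab}.

{\rm B)} For $p=2$, the Poincar\'e series of $\EM_1^*$ and $\EM_1$ are respectively
\begin{equation}\label{prod}
\prod_{j=1}^m\omega_j^M\qquad\mbox{and}\qquad (1+t^M)\prod_{j=1}^m\omega_j^M .
\end{equation}

{\rm C)} For $p=2$, the Poincar\'e series of $\EM_0^*$ and $\EM_0$ are equal to \eqref{prod} if and only if the segment $[m+1,M+1]$ contains a power of $2$. If it does not, let $2^n$ be the least power of $2$ exceeding $m$, and $\delta$ the least integer greater than $M-m$ for which $\binom{2^n-1-m}{\delta}$ is odd. Then both series drop from \eqref{prod} at $M-m+\delta-1$.
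\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|}
\hline
$m$ & $M$ & $i$ & $P(\EM_i^*)$ & $P(\EM_i)$\\ \hline
odd & odd & $0,1$ & $\omega_m^M$ & $(1+t^M)\,\omega_m^M$\\ \hline
even & odd & $0,1$ & $1$ & $1+t^M$\\ \hline
even & even & $0$ & $1$ & $1+t^M$\\ \hline
even & even & $1$ & $(1+t^{M-1})\,\omega_{m-1}^{M-1}$ & $(1+t^{2M-1})\,\omega_{m-1}^{M-1}$\\ \hline
odd & even & $0$ & $\omega_m^M$ & $\Bigl(1+\frac{t^M-t^{2M-m-1}}{1+t^{M-m}}\Bigr)\omega_m^M$\\ \hline
odd & even & $1$ & $(1+t^{M-1})\,\omega_m^{2M-1}$ & $(1+t^{2M-1})\,\omega_m^{2M-1}$\\ \hline
\end{tabular}
\medskip
\caption{Even and odd maps $S^m\to S^M$ at an odd prime}\label{tab}
\end{table}

Letting $p$ tend to infinity in Table \ref{tab}, one recovers Theorem 1 of \cite{V}. The next statement refines Theorem 2 of \cite{V} in the same way.

\begin{theorem}\label{t2}
Let $m=2a-1<M=2a'-1$ and $0<s\le r$. Consider the spaces of pointed and of all maps $f:S^m\to S^M$ satisfying $f(e^{2\pi i/r}x)=e^{2\pi is/r}f(x)$.

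{\rm 1)} If $p\nmid r$, their Poincar\'e series are $\omega_m^M$ and $(1+t^M)\omega_m^M$.

{\rm 2)} If $p\mid r$, their Poincar\'e series are equal to \eqref{prod}, unless $p\mid s$ and there is an integer $n$ with
$$a'-a<n\le\frac{a-1}{p-1},\qquad \binom{a+n-1}{n}\not\equiv0\pmod p .$$
In that case both series drop from \eqref{prod} at $M-m+2n(p-1)-1$, where $n$ is the least such integer.
\end{theorem}

\subsection{Non-resultant systems}
Consider the space of systems of $k$ real forms of degree $d$ in $n$ variables, $2\le n<k$, without common non-zero real roots. When $d$ grows with fixed parity $i$, its cohomology stabilizes to that of $\EM_i(S^{n-1},S^{k-1})$, see \cite[\S1.2]{V}. Hence Theorem \ref{t1} gives all stable mod $p$ Betti numbers of these spaces, except when $p=2$, $d$ is even and $[n,k]$ contains no power of $2$.

\subsection{Notation}\label{notation}
We have $\omega_0^M=1+t^M$. For $1\le j<M$ the homology of $\Omega^jS^M$ is as follows \cite{CLM}; here $\iota$ is a class of degree $M-j$, and the indices satisfy $0<i_1\le\dots\le i_n<j$, $n\ge0$.
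For $p=2$ it is the polynomial algebra on the classes $Q_{i_1}\cdots Q_{i_n}\iota$, where $|Q_ix|=2|x|+i$.
For odd $p$ and odd $M$ it is the free graded commutative algebra on the classes $\beta^{\epsilon_1}Q_{i_1}\cdots\beta^{\epsilon_n}Q_{i_n}\iota$. Here each $\epsilon$ is $0$ or $1$, the operation $Q_i$ is applied only to classes with $|x|\equiv i\pmod 2$, and $|\beta^\epsilon Q_ix|=p|x|+i(p-1)-\epsilon$. In this case the homology injects into that of $QS^{M-j}=\Omega^\infty\Sigma^\infty S^{M-j}$.
For odd $p$ and even $M$ we have $\omega_j^M=\omega_{j-1}^{M-1}\omega_j^{2M-1}$.

Let $X$ be a compact connected smooth $m$-manifold, possibly with boundary, and $\xi$ a Euclidean vector bundle of rank $M+1$ over $X$, $M>m$. Fix a smooth unit section $f_0$ of $\xi$, and let $V$ be its orthogonal complement. We identify the unit sphere bundle $S(\xi)$ with the fiberwise one-point compactification $S^V$, so that $f_0$ is the section at infinity. Let $\Gamma=\Gamma(\xi)$ be the space of continuous sections of $S(\xi)$ equal to $f_0$ on $\partial X$. Put
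$$c=M-m,\qquad \nu=V-TX;$$
thus $\nu$ is a virtual bundle of rank $c$.

$B(X,N)$ is the space of $N$-element subsets $S$ of the interior of $X$, and $\pm\F$ is the sign local system on it. Let $\LL_N$ be the orientation system (over $\F$) of the virtual bundle on $B(X,N)$ with fibers $\bigoplus_{x\in S}\nu_x$. If $p=2$ or $\nu$ is orientable, then $\LL_N=(\pm\F)^{\otimes c}$. Pullbacks of local systems are denoted by the same letters. Put
\begin{equation}\label{E}
E(t)=\sum_je_jt^j=\sum_{N\ge0}t^{Nc}P(B(X,N);\LL_N).
\end{equation}

Let $U$ be the Thom class of a virtual bundle. Its Stiefel--Whitney classes are given by $Sq^iU=w_iU$. For odd $p$ and an oriented bundle, its Wu classes $q_i$, of degree $2i(p-1)$, are given by ${\mathcal P}^iU=q_iU$. The {\em excess classes} are
$$w_i,\ i>c,\quad\mbox{if }p=2;\qquad\qquad q_i,\ 2i>c,\quad\mbox{if $p$ is odd}.$$
Let $\delta$ be the least degree of a non-zero excess class of $\nu$ in $H^*(X)$, and $\delta=\infty$ if all of them vanish.

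\subsection{The degeneration criterion}
If a compact Lie group $G$ acts freely on a closed manifold $\tilde X$ and orthogonally on $\R^{M+1}$, then the space of equivariant maps $\tilde X\to S^M$ is $\Gamma(\xi)$ for $X=\tilde X/G$ and $\xi=\tilde X\times_G\R^{M+1}$. By Poincar\'e duality, $E(t)-1$ is the Poincar\'e series of the first term of the spectral sequence of \cite[Theorem 3]{V} for this space, taken over $\F$. So that sequence degenerates exactly when $P(\Gamma)=E(t)$.

\begin{theorem}\label{t3}
Suppose that $p=2$ or that $\nu$ is orientable. Then $P(\Gamma)=E(t)$ if and only if all excess classes of $\nu$ vanish. Otherwise $P(\Gamma)$ drops from $E(t)$ at $c+\delta-1$.
\end{theorem}

In many cases the series $E(t)$ is known.

\begin{proposition}[B\"odigheimer, Cohen and Taylor \cite{BCT}]\label{bct}
If $p=2$, or if $M$ is odd and $X$ is orientable, then
$$\sum_{N\ge 0}t^{Nc}P\bigl(B(X,N);(\pm\F)^{\otimes c}\bigr)=\prod_{j=0}^m(\omega_j^M)^{b_{m-j}(X)}.$$
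\end{proposition}

Taking $\xi$ trivial and $p=2$ we obtain the following.

\begin{corollary}
For a closed connected smooth $m$-manifold $X$ and $M>m$, there is an isomorphism of graded vector spaces
$$H_*(\Map(X,S^M);\F_2)\simeq\bigotimes_{j=0}^mH_*(\Omega^jS^M;\F_2)^{\otimes b_j(X)}$$
if and only if the normal Stiefel--Whitney classes $\bar w_i(X)$ vanish for all $i>M-m$. \qed
\end{corollary}

\begin{remark}
The equality $P(\Gamma)=E(t)$ is known when $TX$ is isomorphic to a subbundle of $V$; for trivial $V$ this means that $X$ immerses in $\R^M$. Then $\Gamma$ is a labelled configuration space and splits stably, by the work of McDuff \cite{McD} and B\"odigheimer \cite{Bo}, and of Manthorpe and Tillmann \cite{MT} for twisted labels. For product formulas for function spaces see also Cohen and Taylor \cite{CT}. Theorem \ref{t1}(B) follows from these splittings and Proposition \ref{bct}, and is included for completeness. Theorem \ref{t1}(A) needs only standard odd-primary methods. The main new point is Theorem \ref{t3}, which replaces the existence of an immersion by a cohomological condition that is both necessary and sufficient.
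\end{remark}

\begin{example}
For $m=2^n-1$, Theorem \ref{t1}(C) gives the mod $2$ homology of $\EM_0=\Map(\RP^m,S^M)$ for every $M>m$. By a theorem of James \cite{J}, this projective space does not immerse in $\R^{2m-2n-2}$, so the splitting theorems apply only when $M$ is about $2m$ or larger. The first exceptional pair in Theorem \ref{t1}(C) is $(m,M)=(4,5)$. Here $\delta=2$ and $b_2(\EM_0)=1$, whereas $b_2(\EM_1)=2$.
\end{example}

\begin{remark}
The same configuration spaces describe the layers of the Goodwillie towers of mapping spaces and section spaces, see \cite{Ar}, \cite{Au}. Our necessary condition comes from the instability of Steenrod operations. This mechanism is known: it produces the first differential in the spectral sequence of Kuhn and McCarty for infinite loop spaces \cite{KM}. The converse is not formal. Indeed, \cite{KM} contains a spectrum which has the homology of a suspension spectrum, and whose spectral sequence nevertheless has a non-zero differential.
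\end{remark}

In \S\ref{lab} we lift cycles of $B(X,N)$ to spaces of labelled configurations. In \S\ref{calc} we prove Theorems \ref{t1} and \ref{t2}, assuming Theorem \ref{t3}. In \S\ref{ss}, which does not use \S\ref{calc}, we show that the lifted cycles survive in the spectral sequence, and prove Theorem \ref{t3}.

\section{Labelled cycles in configuration spaces}\label{lab}

In this section $p=2$ or $\nu$ is oriented.

\begin{definition}
A {\em system of labels} consists of a finite simplicial complex $Z$, a map $\pi:Z\to X$, a Euclidean vector bundle $W$ of rank $c$ over $Z$, and a fiberwise pointed map
$$\phi:S^{\pi^*TX\oplus W}\to S^{\pi^*V}$$
whose degree on each fiber is prime to $p$. Let $B_Z(N)$ be the space of $N$-element subsets of $Z$ which $\pi$ maps injectively into the interior of $X$. A class in $H_*(B(X,N);\LL_N)$ is {\em labelled} if it comes from $H_*(B_Z(N);\LL_N)$ for some system of labels.
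\end{definition}

\begin{proposition}\label{lift}
All classes in $H_j(B(X,N);\LL_N)$ with $N\ge1$ and $j<\delta$ are labelled. If $\delta<\infty$, then so is every class in $H_\delta(B(X,1))=H_\delta(X)$ on which the excess class of degree $\delta$ vanishes.
\end{proposition}

\subsection{A fibration which supplies labels}
We define a map $g:Y\to{\mathsf B}$ as follows. For $p=2$ it is the inclusion $BO(c)\to BO$. For odd $p$, let $n=[c/2]$ and let $l>0$ be a primitive root mod $p$. Then $Y=BU(n)\times BU$, ${\mathsf B}=BSO$, and $g$ classifies the realification of $\gamma+\psi^l\eta-\eta$. Here $\gamma$ and $\eta$ are the universal bundles of the two factors, and $\psi^l$ is the Adams operation. Let $\Phi$ be the homotopy fiber of $g$. It is connected, and $\pi_1({\mathsf B})$ acts trivially on $H^*(\Phi)$.

\begin{lemma}\label{fiber}
The algebra $H^*(\Phi)$ is generated by restrictions of classes of $Y$ and by transgressive classes $x_u$, one for each universal excess class $u\in H^*({\mathsf B})$, such that $x_u$ transgresses to $u$.
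\end{lemma}

\begin{proof}
For $p=2$ this is Borel's description of the cohomology of $\Phi=O/O(c)$, see \cite{Borel}.

Let $p=2h+1$. We have $H^*(BSO)=\F[{\mathsf p}_1,{\mathsf p}_2,\dots]$. In terms of formal roots, the total Pontryagin and Wu classes are ${\mathsf p}=\prod(1+y_\alpha^2)$ and $q=\prod(1+y_\alpha^{2h})$. The identity $\prod_{\zeta^h=1}(1-\zeta y^2)=1-y^{2h}$ shows that $q_i\equiv\pm h\,{\mathsf p}_{ih}$ modulo decomposable elements. Hence
$$H^*(BSO)=R\otimes\F[q_i:i>n],\qquad R=\F[q_1,\dots,q_n]\otimes\F[{\mathsf p}_j:h\nmid j].$$
The $q_i$ with $i>n$ are exactly the excess classes.

The operation $\psi^l$ multiplies Chern roots by $l$, and $l^{p-1}\equiv1\pmod p$. So $g^*q=q(\gamma)$, and $g^*q_i=0$ for $i>n$. The polynomial algebra $H^*(BU(n))$ is a finite module over the subalgebra generated by $q_1(\gamma),\dots,q_n(\gamma)$. These $n$ classes thus form a system of parameters, and $H^*(BU(n))$ is free over $\F[q_1,\dots,q_n]$. Next, $g^*{\mathsf p}_j$ is the sum of $\pm2(l^{2j}-1)c_{2j}(\eta)$ and a polynomial in the Chern classes of $\gamma$ and the lower Chern classes of $\eta$. If $h\nmid j$, then $l^{2j}\not\equiv1\pmod p$, so $g^*{\mathsf p}_j$ can replace $c_{2j}(\eta)$ among the polynomial generators of $H^*(Y)$. Therefore $H^*(Y)$ is a free $R$-module.

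The second term of the Eilenberg--Moore spectral sequence for $H^*(\Phi)$ is thus
$$\mathrm{Tor}_{H^*(BSO)}(\F,H^*(Y))=(\F\otimes_RH^*(Y))\otimes\Lambda\bigl([q_i]:i>n\bigr).$$
Its generators lie in the columns $0$ and $-1$, so the sequence collapses. The column $0$ consists of classes restricted from $Y$. The element $[q_i]$ is represented by the cohomology suspension of $q_i\in\ker g^*$, which transgresses to $q_i$, see \cite{Sm}.
\end{proof}

Make $g$ a fibration, and let $\hat X\to X$ be its pullback by the classifying map of $\nu$.

\begin{lemma}\label{labels}
Let $Z\to\hat X$ be a map of a finite complex of dimension at most $m$. Then the composite $\pi:Z\to X$ can be completed to a system of labels.
\end{lemma}

\begin{proof}
Let $W$ be the pullback from $Y$ of the universal bundle if $p=2$, and of $\gamma\oplus\R^{c-2n}$ if $p$ is odd. In the first case $\pi^*\nu-W$ is stably trivial. In the second case it is the realification of $\psi^l\eta-\eta$. By the Adams conjecture, proved in \cite{Qu}, its spherical fibration then has order dividing a power of $l$, so it becomes trivial after localization at $p$. In both cases we get a fiberwise stable $p$-local equivalence from $S^{\pi^*TX\oplus W}$ to $S^{\pi^*V}$. Since $Z$ is finite, some multiple of it by an integer prime to $p$ is an ordinary fiberwise stable map.

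This map is a section of a bundle with fiber $\Omega^MQS^M$. By the Freudenthal theorem the pair $(\Omega^MQS^M,\Omega^MS^M)$ is $(M-1)$-connected, and $\dim Z\le M-1$. So the section can be deformed into the subbundle of unstable maps, which gives $\phi$.
\end{proof}

\begin{lemma}\label{serre}
{\rm (a)} Let $X'\subset X$ be a compact $m$-dimensional submanifold on which all excess classes of $\nu$ vanish, and $\mathrm{or}$ its orientation system. Then the fundamental class in $H_m(X',\partial X';\mathrm{or})$ comes from $H_m(\hat X|_{X'},\hat X|_{\partial X'};\mathrm{or})$.

{\rm (b)} If $\delta<\infty$, then the image of $H_\delta(\hat X)\to H_\delta(X)$ is the annihilator of the excess class of degree $\delta$.
\end{lemma}

\begin{proof}
Consider the cohomological Serre spectral sequence of $\hat X\to X$. The generators of $H^*(\Phi)$ restricted from $Y$ are permanent cycles. The only differential that can be non-zero on $x_u$ is the transgression, whose value is $u(\nu)$. Hence over $X'$ all classes of the fiber extend to the total space, and (a) follows from the Leray--Hirsch theorem. Over $X$, the differentials $d_r$ with $r<\delta$ vanish, and the image of $d_\delta:H^{\delta-1}(\Phi)\to H^\delta(X)$ is spanned by the excess class of degree $\delta$. This image is the kernel of $H^\delta(X)\to H^\delta(\hat X)$, which proves (b).
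\end{proof}

\subsection{From one point to $N$ points}
The next lemma uses the external power of a cycle, as in Steenrod's construction of cohomology operations. We write $\bar H_*$ for Borel--Moore homology.

\begin{lemma}\label{transfer}
Let $X'$ be a compact $m$-manifold, and $\pi:(Z,Z_0)\to(X',\partial X')$ a map of a finite simplicial pair of dimension at most $m$. Suppose that the fundamental class of $X'$ is the image of a class $z\in H_m(Z,Z_0;\mathrm{or})$. Let $B'$ be the space of $N$-element subsets of $Z$ mapped injectively into the interior of $X'$. Then $H_*(B';\LL)\to H_*(B(X',N);\LL)$ is onto for every $N$ and every local system $\LL$ with fiber $\F$ on $B(X',N)$.
\end{lemma}

\begin{proof}
Let $I'\subset(Z\setminus Z_0)^N$ be the ordered version of $B'$. It is an open subset, so $z^{\times N}$ restricts to a class in $\bar H_{mN}(I')$ with coefficients in the pullback of the orientation system of $(X')^N$. This class is invariant under the symmetric group. Indeed, a transposition of two factors of degree $m$ produces the sign $(-1)^m$, and the same sign appears in its action on the orientation system.

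The space $B'$ is open in the symmetric power of $Z$, so it has a locally finite triangulation of dimension at most $mN$. Lift it to the covering space $I'$. A class in $\bar H_{mN}(I')$ is just a locally finite simplicial cycle, as there are no simplices of higher dimension. Our invariant class is therefore the lift of a class $\zeta\in\bar H_{mN}(B')$, with coefficients in the pullback of the orientation system of $B(X',N)$.

The map $\pi_N:B'\to B(X',N)$ is proper because $Z$ is compact. It sends $\zeta$ to the fundamental class: this can be checked on the ordered coverings, where it follows from $\pi_*z=[X']$. Thus for any compactly supported cohomology class $v$ of $B(X',N)$, with any local coefficients,
$$\pi_{N*}(\pi_N^*v\frown\zeta)=v\frown[B(X',N)].$$
By Poincar\'e duality, every class in $H_*(B(X',N);\LL)$ has this form.
\end{proof}

\subsection{Proof of Proposition \ref{lift}}
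If $\delta=\infty$, put $X'=X$. Otherwise $\delta\le m$. Choose a Morse function $\mu:X\to[0,m+1]$ whose value at each critical point equals the index, with $\mu^{-1}(m+1)=\partial X$, and put $X'=\{\mu\le\delta-\frac12\}$. This manifold is homotopy equivalent to a complex of dimension less than $\delta$, so all excess classes vanish on it.

The map $H_j(B(X',N);\LL_N)\to H_j(B(X,N);\LL_N)$ is onto for $j<\delta$. Indeed, the ascending manifolds of critical points of index $\ge\delta$ have codimension $\ge\delta$. A generic $j$-cycle of configurations avoids them, and the descending gradient flow then carries it into $B(X',N)$.

The class given by Lemma \ref{serre}(a) is carried by a map of a finite pair $(Z,Z_0)$ of dimension $m$ to $(\hat X|_{X'},\hat X|_{\partial X'})$. Lemmas \ref{labels} and \ref{transfer} now give the first statement. The second follows from Lemmas \ref{serre}(b) and \ref{labels}, since any class in $H_\delta(\hat X)$ is carried by a finite complex of dimension $\delta\le m$ lying over the interior of $X$. \qed

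\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{calc}

Let $L$ be the tautological line bundle over $\RP^m$. The spaces $\EM_0$ and $\EM_1$ are $\Gamma(\xi)$ for $\xi=\R^{M+1}$ and $\xi=(M+1)L$ respectively. Up to homotopy equivalence, the pointed spaces are obtained by removing an open disc from the base, and the same holds for lens spaces.

\subsection{Theorem \ref{t1} for $p=2$}
By Proposition \ref{bct}, the series $E(t)$ are those in \eqref{prod}. We have $T\RP^m\oplus\R=(m+1)L$. For odd maps this gives $\nu=cL$, so all excess classes vanish, and (B) follows from Theorem \ref{t3}.

For even maps let $x=w_1(L)$ and $2^{n-1}\le m<2^n$. Then
$$w(\nu)=(1+x)^{-m-1}=(1+x)^{2^n-1-m}.$$
The exponent is at most $m-1$, so the powers of $x$ occurring here are non-zero both on $\RP^m$ and on the complement of a disc. Thus the excess classes vanish if and only if $2^n-1-m\le M-m$, that is, $2^n\le M+1$. Otherwise $\delta$ is the number given in (C). Theorem \ref{t3} completes the proof.

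\subsection{Theorem \ref{t2}}
Now $X$ is the lens space $S^m/\Z_r$, or this space without a disc. Let $H$ be its standard complex line bundle, and $y=c_1(H)\bmod p$. Then $\xi=a'H^{\otimes s}$ and $TX\oplus\R=aH$. So $\nu$ is orientable, $c=2(a'-a)$, and the total Wu class of $\nu$ (for $p=2$, its total Stiefel--Whitney class) is
$$(1+s^{p-1}y^{p-1})^{a'}(1+y^{p-1})^{-a}.$$
The excess terms are the multiples of $y^{n(p-1)}$ with $n>a'-a$.

If $p\nmid r$, then $y=0$ and the lens space has the homology of $S^m$. If $p\mid r$, then all its Betti numbers $b_0,\dots,b_m$ equal $1$, and $y^j\ne0$ exactly for $j\le a-1$, with or without the disc. For $p\nmid s$ our class is $(1+y^{p-1})^{a'-a}$ and has no excess terms. For $p\mid s$ it is $\sum(-1)^n\binom{a+n-1}{n}y^{n(p-1)}$. In each case the result follows from Theorem \ref{t3} and Proposition \ref{bct}. \qed

\subsection{Odd $p$: orientable bundles}\label{orb}
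In the rest of this section $p$ is odd, and homotopy groups and equivalences are $p$-local. The space of sections of a bundle with $m$-connected fiber $Y$ over an $m$-dimensional complex $X$ is connected and nilpotent. Its homotopy groups $\pi_{k-j}$ are calculated by the natural Federer spectral sequence with second term $H^j(X;\pi_k(Y))$, or $H^j(X,\mathrm{pt};\pi_k(Y))$ for pointed sections; see \cite{Fe}, \cite{Mo}.

Let $A=A^+\oplus A^-$ be a $\Z_{(p)}$-module split into the eigenspaces of an involution. Then $H^*(\RP^m;A)$ consists of $A^+$ in degree $0$ and one summand in degree $m$, equal to $A^+$ for odd $m$ and to $A^-$ for even $m$. In $H^*(\RP^m,\mathrm{pt};A)$ the summand of degree $0$ is replaced by $A^-$ in degree $1$.

Let $\zeta$ be an orientable bundle of rank $n+1>m+1$ over $\RP^m$ whose lift to $S^m$ is trivial. The monodromy on $\pi_*(S^n)$ is trivial, so we obtain equivalences
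\begin{equation}\label{orient}
\Gamma(\zeta)\to S^n\quad(m\mbox{ even}),\qquad\Gamma(\zeta)\to\Map(S^m,S^n)\quad(m\mbox{ odd}),
\end{equation}
given by evaluation at the base point and by lifting. The pointed spaces are then equivalent to a point and to $\Omega^mS^n$. For odd $n$ the localized sphere $S^n$ is an H-space, so the evaluation fibration of $\Map(S^m,S^n)$ is equivalent to the projection $S^n\times\Omega^mS^n\to S^n$. This gives the first three rows of Table \ref{tab} and the pointed entry in the fifth row.

\subsection{Odd $p$, odd $m$, even $M$, and $i=0$}
By \eqref{orient} and Theorem \ref{t3} for $X=S^m$, the required series is $\sum t^{Nc}P(B(S^m,N);\pm\F)$. Put
$$C_*=\bigoplus_NH_{*-Nc}(B(\R^m,N);\pm\F)\simeq H_*(\Omega^mS^M).$$
The configurations containing the point $\infty\in S^m$ form a copy of $B(\R^m,N-1)$ with trivial normal bundle. The boundary map of the pair $(B(S^m,N),B(\R^m,N))$ adds to a cycle $z$ of $B(\R^m,N-1)$ a point running over a large sphere around it. Up to sign, this is the Browder bracket $D(z)=[\iota,z]$. Hence our series is $P(\operatorname{coker}D)+t^MP(\ker D)$.

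We use the following results of F.~Cohen \cite[Part III, \S\S1--3]{CLM}. Additively,
$$C_*=\Lambda(\iota)\otimes\F[\lambda]\otimes C',\qquad\lambda=[\iota,\iota],\quad|\lambda|=2M-m-1,$$
where $C'$ is the free graded commutative algebra on admissible Dyer--Lashof monomials of positive length applied to $\iota$ and $\lambda$. The operator $D$ is a derivation, and $D\lambda=0$. It annihilates the value of each Dyer--Lashof operation, except for the top operation on a class $z$ of even degree, where it gives $\pm\mathrm{ad}_z^p(\iota)$. That expression vanishes if $Dz=0$. Since $\iota$ has odd degree, induction on the length shows that $D(C')=0$. (For $m=1$, $C_*$ is the tensor algebra on $\iota$, the bracket is the commutator, and $C'=\F$.) Thus $D=\lambda\,\partial/\partial\iota$, and
$$P(\operatorname{coker}D)+t^MP(\ker D)=\Bigl(1+\frac{t^c+t^M}{1-t^{|\lambda|}}\Bigr)P(C'),\qquad
\omega_m^M=\frac{1+t^c}{1-t^{|\lambda|}}P(C').$$
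This completes the fifth row.

\subsection{Odd $p$, odd $m$, even $M$, and $i=1$}\label{oe}
Let $w:S^{2M-1}\to S^M$ be the Whitehead square, $M$ even. By Serre's theorem \cite{Se}, the suspension map and $\Omega w$ give an equivalence $S^{M-1}\times\Omega S^{2M-1}\to\Omega S^M$, and the homotopy fiber of $w$ is $S^{M-1}$. The monodromy of $S(\xi)$ has degree $-1$. Therefore $\pi_*(S^M)^-$ consists of suspensions, and $\pi_*(S^M)^+$ is the image of the injection $w_*$. The construction of $w$ is orthogonally invariant, so it defines a fiberwise map
$$S(V\oplus V)=\partial(D(V)\times D(V))\to S^V\vee S^V\to S^V,$$
and hence a map $\Gamma(V\oplus V)\to\EM_1$. Here $D(V)$ is the unit disc bundle. The bundle $V\oplus V$ is orientable. Its lift to $S^m$ is stably trivial of rank greater than $m$, hence trivial, so \eqref{orient} applies to it.

For odd $m$, only $\pi_*(S^M)^+$ contributes to the Federer sequence of $\EM_1$. Thus
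$$\EM_1\simeq\Gamma(V\oplus V)\simeq S^{2M-1}\times\Omega^mS^{2M-1}.$$
The evaluation map $\EM_1\to S^M$ becomes the first projection followed by $w$. Its fiber $\EM_1^*$ is therefore equivalent to $S^{M-1}\times\Omega^mS^{2M-1}$. This gives the last row.

\subsection{Odd $p$, even $m$, even $M$, and $i=1$}
The Federer sequences have two columns and reduce to long exact sequences with fragments
\begin{gather*}
\pi_{k+m}(S^M)^-\xrightarrow{\alpha}\pi_k(\EM_1)\xrightarrow{\beta}\pi_k(S^M)^+,\\
\pi_{k+m}(S^M)^-\xrightarrow{\alpha'}\pi_k(\EM_1^*)\xrightarrow{\beta'}\pi_{k+1}(S^M)^-.
\end{gather*}
By \eqref{orient}, evaluation identifies $\Gamma(V\oplus V)$ with $S^{2M-1}$, so $\beta$ is onto. Hence $\alpha$ is injective. Since $\alpha$ factors through $\alpha'$, the latter is injective too, and both fragments are short exact.

The maps $\alpha'$ and $\alpha$ are induced by
$$\theta:\Omega^{m-1}S^{M-1}\to\Omega^mS^M\to\EM_1^*\subset\EM_1,$$
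where $\Omega^mS^M$ is the space of sections equal to $f_0$ outside a disc disjoint from $\RP^1$. The maps $\beta$ and $\beta'$ are induced by restriction to $\RP^1$ followed by the projections
$$\EM_1(S^1,S^M)\to S^{2M-1},\qquad\EM_1^*(S^1,S^M)\simeq\Omega S^M\to S^{M-1}$$
from \S\ref{oe}. The composites of these maps with $\theta$ are constant. So $\EM_1$ and $\EM_1^*$ are $p$-locally fibered over $S^{2M-1}$ and $S^{M-1}$, and in both cases $\theta$ is the inclusion of the fiber.

By the Wang sequence, the fourth row follows once we know that $\theta$ is injective in homology. Map $\EM_1$ to the space of sections of the bundle with fibers $QS^{V_x}$. The monodromy acts by $-1$ on all of $\pi_*(QS^M)$. Hence this space is equivalent to its subspace $\Omega^mQS^M=QS^c$ of sections supported in our disc. The composite with $\theta$ is then the standard map $\Omega^{m-1}S^{M-1}\to QS^c$. It is injective in homology because $M-1$ is odd, see \S\ref{notation}. Theorem \ref{t1} is proved. \qed

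\section{The spectral sequence and the proof of Theorem \ref{t3}}\label{ss}

We use Vassiliev's simplicial resolution of the discriminant \cite[\S7]{V}, but work with the complements of its terms. This lets us map arbitrary continuous families of sections into the filtration. We prove all the properties of this version that we need.

\subsection{The resolution}
Let $\A$ be the affine Banach space of continuous sections of $\xi$ equal to $f_0$ on $\partial X$, and $\Sigma\subset\A$ the closed set of sections having a zero. Then $\A\setminus\Sigma\simeq\Gamma$.

Fix a large integer $k$. Embed $X$ in a Euclidean space, and let $\chi:X\to\R^K$ be given by all non-constant monomials of degree at most $2k$. Polynomials of this degree can take arbitrary values at $2k$ points, and arbitrary $1$-jets at $k$ points. For $N\le k$, let $J_N$ be the union of the simplices $\conv\chi(S)$ over all $S\subset X$ with $|S|\le N$. Let $J_N^\circ$ be the union of the interiors of those with $S\in B(X,N)$. By the first interpolation property, a point of $J_k$ determines the vertices of the open simplex containing it, and its barycentric coordinates. By the second, the natural parametrization of $J_N^\circ$ by a bundle of open simplices over $B(X,N)$ is an immersion. Compactness of $X^N\times\Delta^{N-1}$ shows that $J_N\setminus J_N^\circ$ is compact, and that this immersion is a proper map to the complement of $J_N\setminus J_N^\circ$. So $J_N^\circ$ is a closed submanifold of that complement, and it is homotopy equivalent to $B(X,N)$.

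For any $N\ge0$, let $\sigma_N\subset\A\times\R^K$ be the closed set of pairs $(f,y)$ such that $y\in\conv\chi(S)$ for some set $S$ of at most $N$ zeros of $f$. By Carath\'eodory's theorem,
$$\sigma:=\sigma_{K+1}=\{(f,y):y\in\conv\chi(f^{-1}(0))\}.$$
Let $O_N$ and $O_\infty$ be the complements of $\sigma_N$ and $\sigma$. We get a filtration by open sets
\begin{equation}\label{filt}
\A\times\R^K=O_0\supset O_1\supset\dots\supset O_k\supset O_\infty .
\end{equation}

\begin{proposition}\label{res}
{\rm 1.} $H_{j+K+1}(O_0,O_\infty)\simeq\tilde H_j(\Gamma)$, and the dual isomorphism commutes with the operations $Sq^i$ or ${\mathcal P}^i$.

{\rm 2.} $H_{j+K+1}(O_k,O_\infty)=0$ for $j<(k+1)c$.

{\rm 3.} $H_{j+K+1}(O_{N-1},O_N)\simeq H_{j-Nc}(B(X,N);\LL_N)$ for $1\le N\le k$.
\end{proposition}

\begin{proof}
By piecewise affine approximation, the homology of an open subset of $\A\times\R^K$ is the direct limit of the homology of its intersections with the spaces ${\mathcal F}\times\R^K$. Here ${\mathcal F}\subset\A$ runs over finite-dimensional affine spaces of smooth sections. We may keep only those ${\mathcal F}$ whose elements can take arbitrary values at any $K+1$ interior points. Indeed, this property passes to larger spaces. One such space is obtained by adding to $f_0$ the span of the products $\varrho\,h\,v$, where $\varrho$ is a fixed smooth function vanishing exactly on $\partial X$, $h$ is a polynomial of degree $\le K$, and $v$ runs over finitely many smooth sections spanning all fibers. We prove statements 1 and 2 inside such an ${\mathcal F}\times\R^K$.

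1. Let $D^K$ be a closed ball containing $\chi(X)$, so that $\sigma\subset\Sigma\times D^K$. Both sets project properly onto $\Sigma$ with non-empty convex fibers. By the Vietoris--Begle theorem, the inclusion induces an isomorphism in \v Cech cohomology with compact supports. By Alexander duality, the inclusion
$$(\A,\A\setminus\Sigma)\times(\R^K,\R^K\setminus D^K)\subset(O_0,O_\infty)$$
is a homology isomorphism. The homology of the left-hand pair is identified with $\tilde H_*(\A\setminus\Sigma)$ by suspension and boundary isomorphisms, whose duals commute with the Steenrod operations.

2. The set $\sigma\setminus\sigma_k$ is covered by smooth images of the manifolds of triples consisting of a section $f\in{\mathcal F}$, a sequence of $N$ distinct zeros of $f$, and a point of the open $(N-1)$-simplex, for $k<N\le K+1$. Such a manifold has dimension
$$\dim{\mathcal F}-N(M+1)+Nm+N-1=\dim({\mathcal F}\times\R^K)-(K+Nc+1).$$
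So a generic small translation moves any smooth relative cycle of dimension less than $K+(k+1)c+1$ into $O_\infty$.

3. Choose a tubular neighborhood ${\mathcal T}$ of $J_N^\circ$ disjoint from $J_N\setminus J_N^\circ$, and identify it with the total space of the normal bundle ${\mathcal N}$. A point $y\in{\mathcal T}$ is then given by a configuration $S(y)$, barycentric coordinates, and a normal vector $n(y)$. By excision, we can replace $(O_{N-1},O_N)$ by $(\A\times{\mathcal T},(\A\times{\mathcal T})\setminus\sigma_N)$. Consider the vector bundle ${\mathcal E}_N={\mathcal N}\oplus\bigoplus_{x\in S}\xi_x$ over $J_N^\circ$ and the map
$$\Theta:\A\times{\mathcal T}\to{\mathcal E}_N,\qquad\Theta(f,y)=\bigl(n(y),f|_{S(y)}\bigr).$$
The preimage of the zero section is exactly $\sigma_N\cap(\A\times{\mathcal T})$. The fibers of $\Theta$ are affine subspaces of $\A$, and bump functions and a partition of unity give a continuous section of $\Theta$. Contracting the fibers linearly, we see that $\Theta$ is a homotopy equivalence of our pair with $({\mathcal E}_N,{\mathcal E}_N\setminus0)$.

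Finally, $TJ_N^\circ\oplus\R=\bigoplus_{x\in S}(T_xX\oplus\R)$ and $\xi_x=V_x\oplus\R$. So, as a virtual bundle,
\begin{equation}\label{EN}
{\mathcal E}_N=\R^{K+1}+\bigoplus_{x\in S}\nu_x ,
\end{equation}
and statement 3 is the Thom isomorphism.
\end{proof}

The filtration \eqref{filt} thus gives a spectral sequence converging to $\tilde H_*(\Gamma)$. In total degree $j<(k+1)c$ its first term is the sum of the groups
$$E^1_{N,j}=H_{j-Nc}(B(X,N);\LL_N),\qquad N\ge1.$$
The differentials increase $N$ and decrease $j$ by one. The permanent cycles in $E^1_{N,j}$ form the image of $H_{j+K+1}(O_{N-1},O_\infty)$. Let $\rho_j$ be the codimension of the space of permanent cycles in $\bigoplus_NE^1_{N,j}$. It is the sum of the ranks of all differentials leaving the degree $j$. Hence
\begin{equation}\label{count}
b_j(\Gamma)=e_j-\rho_j-\rho_{j+1}\qquad\mbox{for }j+1<(k+1)c .
\end{equation}

\subsection{Realization of labelled cycles}
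In \cite[\S5.2]{V}, a product of $N$ spheres near an $N$-fold point of the discriminant is used to show that the lowest class of the $N$-th column survives. We carry out a similar construction in families, and allow local degrees other than $\pm1$.

\begin{proposition}\label{surv}
Every labelled class in $E^1_{N,j}$ is a permanent cycle.
\end{proposition}

\begin{proof}
Let the class come from a compact polyhedron $C$ mapped to $B_Z(N)$. Each point $a\in C$ gives an unordered set of labels $z_1,\dots,z_N$ and a configuration $S_a$ of points $x_i=\pi(z_i)$. Fix a Riemannian metric on $X$ and an orthogonal connection on $V$. Let $D_\varepsilon(x)$ be the closed $\varepsilon$-ball about $x$. Choose $\varepsilon_0$ so that, for all $a$, the balls $D_{\varepsilon_0}(x_i)$ are disjoint geodesic balls in the interior of $X$. We identify them with balls in $T_{x_i}X$, and trivialize $\xi=V\oplus\R f_0$ over them by radial transport.

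Let $\Delta_a\subset{\mathcal T}$ consist of the points $y$ such that $S(y)$ has one point $x_i'$ in each $D_{\varepsilon_0}(x_i)$, all barycentric coordinates equal $1/N$, and $|n(y)|\le1$. This is a disc of dimension $K-N+1$. It meets the simplex $\conv\chi(S_a)$ only at its own center, which is an interior point of the simplex. By compactness of $C$, there is a positive $\varepsilon<\varepsilon_0$ such that, for all $a$ and $i_0$,
\begin{equation}\label{avoid}
\partial\Delta_a\cap\conv\chi\Bigl(\bigcup_iD_\varepsilon(x_i)\Bigr)=\emptyset,\qquad
\Delta_a\cap\conv\chi\Bigl(\bigcup_{i\ne i_0}D_\varepsilon(x_i)\Bigr)=\emptyset .
\end{equation}

Let $G_i$ be the unit ball in $W_{z_i}\oplus\R$, and identify $\partial G_i$ with $S^{W_{z_i}}$. For $v\in\partial G_i$, define a unit section over $D_\varepsilon(x_i)$ by
$$f_{i,v}(x)=\phi_{z_i}([x]\wedge v),\qquad[x]\in D_\varepsilon(x_i)/\partial D_\varepsilon(x_i)=S^{T_{x_i}X}.$$
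Extend it by $f_0$ outside this ball. Then extend the family to all of $G_i$ by $f_{i,\tau v}=(1-\tau)f_0+\tau f_{i,v}$, $0\le\tau\le1$. The map
\begin{equation}\label{local}
D_{\varepsilon_0}(x_i)\times G_i\to\xi_{x_i},\qquad(x,v)\mapsto f_{i,v}(x),
\end{equation}
sends the boundary to the unit sphere. There it is the composite of $\phi_{z_i}$ with a collapse of degree $\pm1$, so its degree is prime to $p$.

Let ${\mathcal D}\to C$ be the disc bundle with fibers $\Delta_a\times\prod_iG_i$, and $\partial{\mathcal D}$ its sphere bundle. The fibers have dimension $K+Nc+1$, which is the rank of ${\mathcal E}_N$. Define
$$\Psi:{\mathcal D}\to\A\times{\mathcal T}\subset O_{N-1},\qquad\Psi(y,v_1,\dots,v_N)=(f,y),$$
where $f=f_{i,v_i}$ on $D_\varepsilon(x_i)$ and $f=f_0$ elsewhere. This construction does not depend on the numbering of the labels. All zeros of $f$ lie in the balls $D_\varepsilon(x_i)$, and there are none in the $i$-th ball if $v_i\in\partial G_i$. By \eqref{avoid}, $\Psi(\partial{\mathcal D})\subset O_\infty$. Hence the image of $H_*({\mathcal D},\partial{\mathcal D})$ in $E^1_{N,*}$ consists of permanent cycles.

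It remains to find this image. On a fiber of ${\mathcal D}$, the map $\Theta\Psi$ is the product of the inclusion of the unit ball of ${\mathcal N}$ and the $N$ maps \eqref{local}. Its degree is thus invertible in $\F$. So the Thom class of ${\mathcal E}_N$, with coefficients in $\LL_N$, pulls back to a Thom class of ${\mathcal D}$. Moreover, the map ${\mathcal D}\to B(X,N)$ given by $S(y)$ restricts on the central section to $a\mapsto S_a$. By naturality of the cap product, the Thom isomorphisms identify our homomorphism with $H_*(C;\LL_N)\to H_*(B(X,N);\LL_N)$. Its image contains the given class.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
Since $k$ is arbitrary, \eqref{count} can be applied to any given $j$. In particular $b_j(\Gamma)\le e_j$ for all $j$. By Propositions \ref{lift} and \ref{surv}, the group $E^1_{N,j}$ consists of permanent cycles whenever $j-Nc<\delta$. If $\delta=\infty$, this gives $P(\Gamma)=E(t)$.

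Let $\delta<\infty$, and let $u\ne0$ be the excess class of degree $\delta$. Then $\rho_j=0$ for $j<c+\delta$. In degree $c+\delta$, all classes with $N\ge2$ are permanent cycles, and so are the classes in $E^1_{1,c+\delta}=H_\delta(X)$ annihilated by $u$. Hence $\rho_{c+\delta}\le1$.

The permanent cycles of the first column form the annihilator of the kernel of the map
$$\kappa:H^i(X)\simeq H^{i+c+K+1}(O_0,O_1)\to H^{i+c+K+1}(O_0,O_\infty)\simeq\tilde H^{i+c}(\Gamma).$$
The first isomorphism is multiplication by the Thom class of ${\mathcal E}_1$, and this bundle is stably equivalent to $\nu$ by \eqref{EN}. Therefore $\kappa(u)$ equals $Sq^i\kappa(1)$ with $i>c$ if $p=2$, and ${\mathcal P}^i\kappa(1)$ with $2i>c$ if $p$ is odd. But $\kappa(1)$ is a class of degree $c$ in the cohomology of a space, so $\kappa(u)=0$. Thus $\rho_{c+\delta}=1$. By \eqref{count}, $b_j(\Gamma)=e_j$ for $j<c+\delta-1$, and $b_{c+\delta-1}(\Gamma)=e_{c+\delta-1}-1$. \qed

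\subsection{What happens after the first drop?}
When an excess class is non-zero, our results give only the bound $b_j(\Gamma)\le e_j$ in degrees $j\ge c+\delta$. In particular, we do not determine the whole mod $2$ Poincar\'e series of $\Map(\RP^m,S^M)$ for $2^{n-1}\le m<M<2^n-1$. It would be interesting to know whether all differentials in this range are determined by the Steenrod operations, as they are in the algebraic spectral sequence of \cite{KM}.

\end{document}
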